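\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{array}
\usepackage{longtable}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ci}{\mathbb{C}_{\infty}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\oF}{\overline{\mathbb{F}}_q}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fj}{\mathfrak{j}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
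\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Equations in Drinfeld exponentials]{Exponential-algebraic
closedness for Drinfeld modules in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the analogue, for the exponential function of a Drinfeld
module, of Zilber's exponential-algebraic closedness conjecture. It
predicts which $n$-dimensional varieties $V\subseteq\Aff^n\times\Aff^n$
meet the graph of the exponential in a Zariski dense set. We prove it,
in every dimension and rank, for the varieties whose boundary at infinity
is transverse to the subvarieties defined over finite fields. It follows
that the conjecture holds for every $V$ after a very general linear change
of the second set of coordinates, and for the very general variety in
every component of the Hilbert scheme. The case of an arbitrary $V$
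remains open.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the solvability of systems of polynomial equations in
unknowns $u_1,\dots,u_n$ and in their images under the exponential
function of a Drinfeld module. Transcendence theory limits the solutions
of overdetermined systems of this kind. We study the opposite question,
whether $n$ independent equations must have a solution. For $n=1$ the
Newton polygon gives the answer. For larger $n$ the difficulty is that
the solutions of a truncated system may all escape to infinity as the
truncation is removed.

We rule out this escape by using the fact that on suitable large discs a
Drinfeld exponential is, after rescaling, very close to a high power of
Frobenius. Such a power draws points towards varieties defined over
finite fields. An escaping solution therefore produces an excess
intersection between the boundary of the system and one of these
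varieties. When there is no such intersection, solutions exist, and a
Schwarz lemma shows that they are Zariski dense.

\subsection{Exponential points of Drinfeld modules}\label{S:Intro1}
Let $A:=\FF_q[\theta]$, where $q$ is a power of a prime $p$, and let $\Ci$
be the completed algebraic closure of $\FF_q((1/\theta))$. Its subfield
$\oF$ maps isomorphically onto its residue field. We fix a Drinfeld
$\FF_q[t]$-module $\rho$ over $\Ci$, of generic characteristic and of rank
$r\geq1$, with period lattice $\Lambda$ and exponential function
\[
e(z):=z\prod_{0\neq\lambda\in\Lambda}\Bigl(1-\frac{z}{\lambda}\Bigr).
\]
Put $\End(\rho):=\{a\in\Ci: a\Lambda\subseteq\Lambda\}$. For each $a$ in
this ring there is an additive polynomial $[a]$ with $e(az)=[a](e(z))$,
and $[\theta]=\rho_t$. We apply $e$ to vectors coordinatewise. A matrix
$N$ over $\End(\rho)$ then gives an additive polynomial map $[N]$ with
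$e(Nu)=[N](e(u))$.

Let $V\subseteq\Aff^n\times\Aff^n$ be an irreducible closed subvariety
over $\Ci$, with coordinates $(u,y)$, and let $X$ be the Zariski closure
of its projection to the first factor. An \emph{exponential point} of $V$
is a point of the form $(u,e(u))$. We say that $X$, or $V$, is
\emph{additively free} if no function $\sum a_iu_i$ with
$0\neq(a_i)\in\End(\rho)^n$ is constant on it. We say that $V$ is
\emph{free} if in addition none of the functions $\sum[a_i](y_i)$ is
constant on it. Finally, $V$ is \emph{rotund} if its image under
$(u,y)\mapsto(Nu,[N]y)$ has dimension at least $\rank N$ for every
$N\in\Mat_n(\End(\rho))$. Zilber's conjecture \cite{Zilber} on the complex
exponential translates as follows.

\begin{conjecture}\label{C:EAC}
If $V$ is free, rotund, and of dimension $n$, then its exponential points
are Zariski dense in $V$.
\end{conjecture}

Our hypothesis on $V$ involves two projective varieties. For a non-zero
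$P\in\Ci[u,y]$, let $P^{\infty}$ be obtained by keeping first the terms of
highest degree in $y$, and then among those the terms of highest degree in
$u$. The \emph{boundary} of $V$ is the closed set
\[
V_\infty:=\{P^\infty=0 \textnormal{ for all non-zero } P\in I(V)\}
\subseteq\PP^{n-1}\times\PP^{n-1}.
\]
It has dimension at most $n-2$. Next, reduce the part at infinity of $X$
modulo the maximal ideal of the valuation ring of $\Ci$, and let
$\Xi_X\subseteq\PP^{n-1}$ be the union of the conjugates over $\FF_q$ of
this reduction (see \S\ref{S:Boundary}). Then $\Xi_X$ is defined over
$\FF_q$ and has dimension $\dim X-1$. We call an irreducible closed
subvariety of $\PP^{n-1}$ \emph{constant} if it is defined over $\oF$, and
we set $\dim\emptyset:=-1$.

\begin{definition}
The variety $V$ is \emph{transverse at infinity} if, for every constant
subvariety $S\subseteq\Xi_X$,
\begin{equation}\label{E:Trans}
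\dim\pr_1\bigl(V_\infty\cap(\PP^{n-1}\times S)\bigr)<\dim S.
\end{equation}
\end{definition}

Inequality \eqref{E:Trans} holds whenever the intersection has at most its
expected dimension, and it does not involve $\rho$. Our main result is the
following (see Theorem~\ref{T:Main}).

\begin{theorem}\label{Thm1}
Suppose that $V$ has dimension $n$ and is transverse at infinity, and put
$d:=\dim X$. Then there is $c>0$ such that, for all large $R$, the variety
$V$ has at least $cR^{rd}$ exponential points with $|u|\leq R$. If $V$ is
additively free, then its exponential points are Zariski dense.
\end{theorem}

\subsection{Systems in general position}
Theorem~\ref{Thm1} allows one to solve $d$ equations on an arbitrary
variety of dimension $d$, under a condition on their leading forms alone
(see Theorem~\ref{T:Systems}).

\begin{theorem}\label{Thm2}
Let $X\subseteq\Aff^n$ be irreducible of dimension $d\geq1$, and let
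$G_1,\dots,G_d\in\Ci[y]$ be forms of positive degrees with no common zero
on $\Xi_X$. Then, for any $H_i\in\Ci[u,y]$ with $\deg_yH_i<\deg G_i$, the
system
\[
u\in X,\qquad G_i(e(u))=H_i(u,e(u))\quad(i=1,\dots,d)
\]
has infinitely many solutions. They are Zariski dense in $X$ if $X$ is
additively free.
\end{theorem}

The excluded tuples $(G_i)$ form a proper Zariski closed set defined over
$\FF_q$. Thus forms whose coefficients are algebraically independent over
$\FF_q$ serve for all $X$ at once. For an explicit example, let $H_1$ and
$H_2$ be any polynomials in $u_1,u_2,u_3$. The equations
\[
e(u_1)-\theta e(u_3)=H_1(u),\qquad e(u_2)-\theta e(u_3)=H_2(u)
\]
have a Zariski dense set of solutions on the surface $u_1u_2=u_3^2+1$,
because $(\theta:\theta:1)$ does not lie on the conic $x_1x_2=x_3^2$.

For arbitrary $V$ and $g\in\GL_n(\Ci)$, put $gV:=\{(u,gy):(u,y)\in V\}$. A
property holds for a \emph{very general} point of an irreducible variety
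if it holds outside a countable union of proper closed subsets. The next
result is proved as Theorem~\ref{T:General}.

\begin{theorem}\label{Thm3}
Let $V\subseteq\Aff^n\times\Aff^n$ be any irreducible closed subvariety of
dimension $n$. Then the conclusions of Theorem~\ref{Thm1} hold for $gV$
when $g$ is very general. If $V$ is a product $X\times W$, they hold for
all $g$ in a dense Zariski open set. They also hold for the very general
member of any $\GL_n$-equivariant family of such varieties over an
irreducible base.
\end{theorem}

The last assertion applies to the integral $n$-folds meeting
$\Aff^n\times\Aff^n$ in any irreducible component of the Hilbert scheme of
$\PP^n\times\PP^n$. The number $d$ is determined by the multidegrees, so
it is constant in such a family, and every value of $d$ occurs.

We do not prove Conjecture~\ref{C:EAC} in full. For instance, our method
says nothing about a product $X\times W$ whose factors are defined over
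$\FF_q$ and have a common point at infinity.

\subsection{The complex exponential and earlier work}
Zilber's conjecture for $\exp:\CC\to\CC^\times$ is open. Bays and Kirby
\cite{BK} showed that it implies the quasiminimality of the complex
exponential field. Brownawell and Masser \cite{BM} proved the existence of
exponential points when $d=n$, and Mantova and Masser \cite{MM} did so
when $d=1$. For intermediate $d$, Gallinaro \cite{Gallinaro} treated
products $L\times W$ with $L$ a linear space. Kirby \cite{Kirby} proved a
version in which the graph is enlarged by a dense subgroup. In
Theorems~\ref{Thm2} and~\ref{Thm3} both $d$ and $X$ are arbitrary.

For Drinfeld modules, recent work has dealt with functional transcendence.
Ax--Lindemann theorems were proved by Binyamini, Novikov, and Saettone
\cite{BNS} and by Saettone \cite{Saettone}, and Ax--Schanuel statements
are discussed by Kowalski \cite[\S6.2]{Kowalski}. We are not aware of
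published work on Conjecture~\ref{C:EAC}.

\subsection{Outline of the paper}
In \S\ref{S:Exp} we compare $e$ with powers of Frobenius and prove the
form of the Ax--Lindemann theorem that we need. The latter is a variant of
known results, and its growth lemma is taken from \cite{Saettone}.

Exponential points are constructed in \S\ref{S:Exist}. The central step is
Proposition~\ref{P:Sphere}, which bounds $|e(u)-y|$ from below on large
spheres in $V$. It implies that $e(u)-y$ is a finite morphism from large
affinoid domains of $V$ onto polydiscs.

In \S\ref{S:Dense} we prove density. If the exponential points lay on a
proper subvariety, then a polynomial in $u$ and $e(u)$ would vanish at all
of them to an order far larger than its degree in $e(u)$. A Schwarz lemma
would force it to vanish identically. Auxiliary sections of this type are
used in Nevanlinna theory to treat subvarieties of higher codimension; see
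Yamanoi \cite{Yamanoi}. The section ends with the proofs of
Theorems~\ref{Thm2} and~\ref{Thm3}.

\section{Drinfeld exponentials on algebraic varieties}\label{S:Exp}

\subsection{Notation and preliminaries} \

\begin{longtable}{p{0.6truein}@{\hspace{5pt}$=$\hspace{5pt}}p{4.1truein}}
$|\cdot|$ & the absolute value on $\Ci$ with $|\theta|=q$, or the maximum
norm on $\Ci^n$. The value group is $q^{\QQ}$.\\
$\|h\|_R$ & the supremum of $|h(z)|$ for $|z|\leq R$, where $h$ is entire.\\
$\DD^n$ & the closed unit polydisc.\\
$\cO(Y)$ & the ring of functions on an affine or affinoid variety $Y$.\\
$\|h\|_Y$ & the supremum of $|h|$ on an affinoid variety $Y$.\\
$x^D$ & $(x_1^D,\dots,x_n^D)$, for a vector $x$.
\end{longtable}

Varieties are reduced and are taken over $\Ci$ unless we say otherwise. An
additive polynomial is a linear combination of the monomials $y_i^{p^a}$.
We recall that $e$ is $\FF_q$-linear, entire, and surjective with kernel
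$\Lambda$ \cite[Ch.~4]{Goss}. We use the identity principle on irreducible
algebraic curves, and the following facts from
\cite[\S\S6.2.1, 6.2.2, 6.3.5]{BGR}.
\begin{enumerate}
\item[(A1)] A function on a non-empty affinoid variety attains its
supremum.
\item[(A2)] Let $C$ be an irreducible affinoid curve and $w:C\to\DD^1$ a
finite surjective morphism. Then $\|wh\|_C=\|h\|_C$ for all $h\in\cO(C)$.
\item[(A3)] A homomorphism of affinoid algebras is finite if and only if
its reduction is finite. The reduction of $\cO(Y)$ is the quotient of
$\{h:\|h\|_Y\leq1\}$ by $\{h:\|h\|_Y<1\}$.
\end{enumerate}

\subsection{The exponential on large discs}\label{S:Discs}
Since $\rho_t$ has degree $q^r$ and $e(\theta z)=\rho_t(e(z))$, and since
$e$ is not a polynomial, we have
\begin{equation}\label{E:Growth}
\log\|e\|_R=O(R^r),\qquad \frac{\log\|e\|_R}{\log R}\to\infty
\qquad(R\to\infty).
\end{equation}
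An $A$-basis $\omega_1,\dots,\omega_r$ of $\Lambda$ realizing the
successive minima satisfies $|\sum a_i\omega_i|=\max|a_i\omega_i|$ for
$a_i\in A$. Choose $R_0>\max|\omega_i|$ and $\gamma>1$ in $q^{\QQ}$ so
that the interval $[R_0/\gamma,\gamma R_0]$ meets none of the sets
$|\omega_i|q^{\ZZ}$. For $j\geq0$ put
\[
R_j:=q^jR_0,\qquad
D_j:=\#\{\lambda\in\Lambda:|\lambda|\leq R_j\}=q^{rj}D_0.
\]
Each $D_j$ is a power of $q$. Write $e(z)=\sum_D\alpha_Dz^D$, where $D$
runs through the powers of $q$. Fix $\xi_j\in\Ci$ with $|\xi_j|=R_j$, and
put
\[
c_j:=\alpha_{D_j}\xi_j^{D_j},\qquad M_j:=|c_j|.
\]

\begin{lemma}\label{L:Frob}
We have $\|e\|_{R_j}=M_j$ and $\|e\|_{R_j/\gamma}=\gamma^{-D_j}M_j$.
Moreover,
\[
\bigl|c_j^{-1}e(\xi_jx)-x^{D_j}\bigr|\leq\gamma^{-D_j/2}
\qquad\textnormal{for }|x|\leq1.
\]
\end{lemma}

\begin{proof}
The function $e$ has no zero with $R_j/\gamma\leq|z|\leq\gamma R_j$, and it
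has $D_j$ zeros of smaller absolute value. By the theory of the Newton
polygon, $\alpha_{D_j}z^{D_j}$ is the dominant term of $e$ throughout this
annulus. This gives the two norms. Comparing terms at the two ends of the
annulus gives $|\alpha_D|R_j^D\leq\gamma^{-|D-D_j|}M_j$, and
$|D-D_j|\geq D_j/2$ for every power $D\neq D_j$ of $q$.
\end{proof}

\subsection{Taylor expansions}\label{S:Taylor}
Let $U$ be an irreducible affine variety with function field $K$ and with
an \'etale morphism $s=(s_1,\dots,s_d):U\to\Aff^d$. Let
$u_1,\dots,u_n\in\cO(U)$. There is a unique $\Ci$-algebra homomorphism
\[
T:\cO(U)\to\cO(U)[[\varepsilon_1,\dots,\varepsilon_d]]
\]
which is the identity modulo $\varepsilon$ and sends $s$ to
$s+\varepsilon$. We extend it to a homomorphism
$K[y]\to K[y][[\varepsilon]]$ by
\[
T(y_i):=y_i+e\bigl(T(u_i)-u_i\bigr),
\]
and we write $T(P)=\sum_\nu(\partial_\nu P)\varepsilon^\nu$. The operators
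$\partial_\nu$ satisfy the Leibniz rule
$\partial_\nu(PP')=\sum_{\nu'+\nu''=\nu}\partial_{\nu'}P\,
\partial_{\nu''}P'$. For $\nu\neq0$ they lower the degree of each monomial
in $y$. In particular $\deg_y\partial_\nu P\leq\deg_yP$.

For $P\in\cO(U)[y]$, let $F_P$ be the analytic function on $U$ obtained by
substituting $e(u)$ for $y$. Because $e$ is additive, the expansion of
$F_P$ at a point $x\in U$ is
\begin{equation}\label{E:Taylor}
\sum_\nu F_{\partial_\nu P}(x)\,(s-s(x))^\nu.
\end{equation}

\subsection{Functional independence}
The first lemma is a form of the description of the submodules of $\rho^n$
(cf.\ Yu \cite{Yu}).

\begin{lemma}\label{L:Line}
If $v_1,\dots,v_b\in\Ci$ are linearly independent over $\End(\rho)$, then
no non-zero additive polynomial $P$ satisfies
$P(e(v_1z),\dots,e(v_bz))=0$ identically.
\end{lemma}

\begin{proof}
Take a counterexample with $b$ minimal. The additive relations
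$\sum P_i(y_i)$ form a left module over the ring of additive polynomials
in one variable, and this ring is a left principal ideal domain. By
minimality, a non-zero relation has all $P_i\neq0$. So the module embeds
in the ring and has a single generator $P=\sum P_i(y_i)$. The linear term
of some $P_i$ is non-zero, since otherwise $P$ would be the $p$-th power
of a relation of smaller degree.

Replacing $z$ by $\theta z$ shows that $\sum P_i(\rho_t(y_i))$ is a
relation. Hence there is an additive polynomial $\psi$ with
$P_i\circ\rho_t=\psi\circ P_i$ for all $i$. If $\beta_iy^{p^{a_i}}$ is the
lowest term of $P_i$, then $\psi'(0)=\theta^{p^{a_i}}$. Thus the $a_i$ are
equal, and so they are all $0$.

The additive series $g_i(z):=P_i(e(z/\beta_i))=z+\cdots$ satisfy
$g_i(\theta z)=\psi(g_i(z))$. This equation determines their coefficients
recursively, so they coincide. Their common kernel contains each
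$\beta_i\Lambda$ with finite index. The $A$-modules $\beta_i\Lambda$ are
therefore commensurable, and there is a non-zero $a\in A$ with
$a\beta_i/\beta_1\in\End(\rho)$ for all $i$. But the linear term of the
relation gives $\sum\beta_iv_i=0$, a contradiction.
\end{proof}

The next lemma and its proof are due to Saettone.

\begin{lemma}[Saettone {\cite[Lem.~4.2]{Saettone}}]\label{L:Small}
Let $v\in\Ci^n$, and let $P$ be an additive polynomial with
$\log^+\|P(e(vz))\|_R=o(R^r)$. Then $P(e(vz))=0$ identically.
\end{lemma}

\begin{proof}
Let $\cN_k$ be the space of additive polynomials of degree less than
$q^{rk}$ which satisfy this growth condition. Substituting $\rho_t(y_i)$
for each $y_i$ defines a linear operator $L$, which preserves the
condition and multiplies degrees by $q^r$. So $L$ induces injections
$\cN_k/\cN_{k-1}\to\cN_{k+1}/\cN_k$. These quotients have dimension at
most $nr\log_pq$. Hence $\cN_{k+1}=\cN_k+L\cN_k$ for all large $k$.

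Fix such a $k$ with $P\in\cN_k$. Let $P_1,\dots,P_l$ be a basis of
$\cN_k$, and put $\chi(R):=\max_i\log^+\|P_i(e(vz))\|_R$. Since
$P_i^{q^r}\in\cN_k+L\cN_k$, there is a constant $C\geq0$ with
$q^r\chi(R)\leq\chi(qR)+C$ for all $R$. Iterating gives
$\chi(R)\leq q^{-rj}\chi(q^jR)+C$, and letting $j\to\infty$ gives
$\chi(R)\leq C$. Thus $P(e(vz))$ is a bounded entire function which
vanishes at $0$.
\end{proof}

\begin{proposition}\label{P:AL}
Let $X\subseteq\Aff^n$ be irreducible and additively free, and let
$0\neq P\in\cO(X)[y]$. Then $P(u,e(u))$ does not vanish identically on any
non-empty Zariski open subset of $X$.
\end{proposition}

\begin{proof}
Suppose that it vanishes on such a subset, and choose a point $x$ of the
subset with $P(x,y)\neq0$ in $\Ci[y]$. Since $\End(\rho)$ is countable and
$\Ci$ is not, there is $x'\in X$ with $\sum a_ix_i\neq\sum a_ix_i'$ for all
non-zero $(a_i)\in\End(\rho)^n$. Some irreducible curve in $X$ passes
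through $x$ and $x'$. Let $K$ be its function field and $U$ a dense open
subset of it as in \S\ref{S:Taylor}, which we shrink when necessary. Then
$u_1,\dots,u_n\in K$ are linearly independent over $\End(\rho)$ modulo
$\Ci$, and some non-zero $Q\in K[y]$ has $F_Q=0$.

\textbf{Step 1:} There is a non-zero additive polynomial $P_0\in\Ci[y]$
with $P_0(e(u))\in K$. To see this, order the monomials compatibly with
the degree. Choose $Q$ with the least possible leading monomial and with
leading coefficient $1$. It is not constant in $y$. For $\nu\geq1$ we have
$F_{\partial_\nu Q}=0$ by \eqref{E:Taylor}, and $\partial_\nu Q$ involves
only smaller monomials. So $T(Q)=Q$.

Fix $x_0\in U$. The identity $T(Q)=Q$ shows that, for each $\eta\in\Ci^n$,
the analytic function
\[
x\mapsto Q\bigl(x,\eta+e(u(x))-e(u(x_0))\bigr)
\]
has a constant expansion at $x_0$, and hence is constant on $U$. It
follows that $Q(x,y)=Q_1(y-e(u(x)))$ for a non-constant $Q_1\in\Ci[y]$.

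Let $E\subseteq\Ci[y]$ be the span of $1$ and of the polynomials
$Q_1(\eta-y)$ with $\eta\in\Ci^n$. Substituting $e(u)$ for $y$ maps $E$
into $K$, and $E$ is stable under translations. Let $P_0\in E$ have the
least positive degree and satisfy $P_0(0)=0$. Then $P_0(y+\eta)-P_0(y)$
lies in $E$ and has smaller degree, so it is the constant $P_0(\eta)$.
Thus $P_0$ is additive.

\textbf{Step 2:} We show by induction on $n$ that no such $P_0$ exists for
functions $u_1,\dots,u_n\in K$ which are linearly independent over
$\End(\rho)$ modulo $\Ci$. There is nothing to prove for $n=0$. Otherwise
choose a pole of the vector $u$ on the smooth projective model of $U$,
with local parameter $1/w$. Near it
\[
u=vw^m+O(|w|^{m-1}),\qquad m\geq1,\quad 0\neq v\in\Ci^n.
\]
Let $N\in\Mat_n(\End(\rho))$ be non-singular. The map $[N]$ is surjective,
so we may replace $u$ by $N^{-1}u$ and $P_0$ by $P_0\circ[N]$. We can
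therefore assume that $v=(v_1,\dots,v_b,0,\dots,0)$, where $b\geq1$ and
$v_1,\dots,v_b$ are linearly independent over $\End(\rho)$.

Now $P_0(e(vw^m))=P_0(e(u))-P_0(e(u-vw^m))$. By \eqref{E:Growth},
\[
\log^+|P_0(e(vw^m))|=O\bigl(\log|w|+|w|^{(m-1)r}\bigr)=o(|w|^{mr}).
\]
Lemmas~\ref{L:Small} and~\ref{L:Line} give
$P_0(y_1,\dots,y_b,0,\dots,0)=0$. So $P_0$ involves only
$y_{b+1},\dots,y_n$, contrary to the induction hypothesis.
\end{proof}

\section{Existence of exponential points}\label{S:Exist}

\subsection{The boundary of a variety}\label{S:Boundary}
From now on $V\subseteq\Aff^n\times\Aff^n$ is closed and irreducible of
dimension $n$. As before, $X$ is the closure of its first projection and
$d:=\dim X$.

Let $\fj$ be the ideal generated by the top degree forms of the elements
of $I(X)$. It defines the part at infinity $X_\infty\subseteq\PP^{n-1}$ of
$X$. The reductions of the forms in $\fj$ with coefficients of absolute
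value at most $1$ span a homogeneous ideal $\tilde{\fj}$ over $\oF$. Let
$\widetilde X_\infty\subseteq\PP^{n-1}$ be its zero set. By definition
$\Xi_X$ is the union of the finitely many conjugates of
$\widetilde X_\infty$ over $\FF_q$. We regard varieties over $\oF$ also as
varieties over $\Ci$, by means of the inclusion $\oF\subseteq\Ci$.

\begin{lemma}\label{L:Dim}
We have $\dim V_\infty\leq n-2$ and $\dim\Xi_X=d-1$.
\end{lemma}

\begin{proof}
Choose a monomial order which compares first the degrees in $y$ and then
the degrees in $u$. Then $P$ and $P^\infty$ have the same leading
monomial. Passing to an initial ideal preserves dimension, so the common
zero set in $\Aff^{2n}$ of the $P^\infty$ has dimension at most $n$. This
set is stable under scaling $u$ and $y$ separately, which proves the first
assertion.

The reductions of the integral vectors in a subspace of $\Ci^m$ form a
subspace of $\oF^{\,m}$ of the same dimension. So $\fj$ and $\tilde{\fj}$
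have the same Hilbert function, and $\dim\Xi_X=\dim X_\infty=d-1$.
\end{proof}

\subsection{A lower bound on large spheres}
We keep the notation of \S\ref{S:Discs}. The following proposition is the
only place where transversality is used.

\begin{proposition}\label{P:Sphere}
Suppose that $V$ is transverse at infinity. There is $\kappa\in q^{\QQ}$
with $\kappa<1$ such that, for all large $j$, every $(u,y)\in V$ with
$|u|=R_j$ satisfies
\[
|e(u)-y|>\kappa M_j.
\]
\end{proposition}

\begin{proof}
Suppose not. Then there are an infinite set $J$ of indices and points
$(u^{(j)},y^{(j)})\in V$, for $j\in J$, with $|u^{(j)}|=R_j$ and
$|e(u^{(j)})-y^{(j)}|/M_j\to0$. Put
\[
x^{(j)}:=u^{(j)}/\xi_j,\qquad z^{(j)}:=y^{(j)}/c_j.
\]
Then $|x^{(j)}|=1$, and Lemma~\ref{L:Frob} gives
\begin{equation}\label{E:NearFrob}
\bigl|z^{(j)}-(x^{(j)})^{D_j}\bigr|\to0.
\end{equation}
In particular $|z^{(j)}|=1$ for large $j$.

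Fix a non-principal ultrafilter $\cU$ on $J$. The rule
$H\mapsto\lim_{\cU}|H(x^{(j)},z^{(j)})|$ is a multiplicative
non-archimedean seminorm on the polynomial ring in $2n$ variables over
$\Ci$. Its kernel is a prime ideal, and the fraction field $\cH$ of the
quotient is a valued extension of $\Ci$. The images of the variables form
two vectors $x,z\in\cH^n$ of norm $1$. We view them also as points of
$\PP^{n-1}(\cH)$.

\textbf{Step 1:} We claim that $(x,z)\in V_\infty(\cH)$. Let
$0\neq P\in I(V)$, and let $P^\infty$ have degree $a$ in $y$ and $b$ in
$u$. Divide the equation $P(\xi_jx^{(j)},c_jz^{(j)})=0$ by
$c_j^a\xi_j^b$. Any other bihomogeneous component of $P$, of degrees $a'$
and $b'$, contributes $O(M_j^{a'-a}R_j^{b'-b})$. Either $a'<a$, or $a'=a$
and $b'<b$. By \eqref{E:Growth} the contribution tends to $0$ in both
cases. So $P^\infty(x,z)=0$, as claimed. Taking $P\in I(X)$ shows also
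that $\fj$ vanishes at $x$.

\textbf{Step 2:} Let $\tilde x$ be the projective point given by the image
of $x$ in the residue field of $\cH$, and let $S_0$ be its locus over
$\oF$. By Step~1, $S_0\subseteq\widetilde X_\infty$. For $a\in\oF$ the
sequence $a^{D_j}$ takes finitely many values, so it equals a single
element $\sigma(a)$ for $\cU$-almost all $j$. This defines an automorphism
$\sigma$ of $\oF$ over $\FF_q$. Put $S:=\sigma(S_0)$, a constant
subvariety of $\Xi_X$. We claim that $z\in S(\cH)$.

Let $H$ be a form over $\oF$ which vanishes on $S_0$. Then $|H(x)|<1$. So
there is $\eta<1$ with $|H(x^{(j)})|\leq\eta$ for $\cU$-almost all $j$.
For $\cU$-almost all $j$ we therefore have
\[
\bigl|H^\sigma\bigl((x^{(j)})^{D_j}\bigr)\bigr|
=|H(x^{(j)})|^{D_j}\leq\eta^{D_j}.
\]
The right side tends to $0$, and \eqref{E:NearFrob} gives $H^\sigma(z)=0$.
The forms $H^\sigma$ define $S$, so the claim follows.

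\textbf{Step 3:} By the first two steps, $x$ is an $\cH$-point of the
closed set $\pr_1(V_\infty\cap(\PP^{n-1}\times S))$. Choose $l$ with
$|x_l|=1$. By \eqref{E:Trans}, the ratios $x_i/x_l$ generate a field of
transcendence degree less than $\dim S$ over $\Ci$. On the other hand,
their residues generate a field of transcendence degree $\dim S_0=\dim S$
over $\oF$. Elements with algebraically independent residues are
algebraically independent over $\Ci$, so this is a contradiction.
\end{proof}

\subsection{A finite morphism}\label{S:Finite}
Suppose that $V$ is transverse at infinity, and fix $\kappa$ as in
Proposition~\ref{P:Sphere}. Choose $b_j\in\Ci$ with $|b_j|=\kappa M_j$,
and put
\[
f:=\frac{e(u)-y}{b_j},\qquad
Y_j:=\{(u,y)\in V:|u|\leq R_j,\ |f|\leq1\}.
\]
We suppress the dependence of $f=(f_1,\dots,f_n)$ on $j$. The map
$(u,y)\mapsto(u/\xi_j,f)$ is an analytic automorphism of $\Aff^{2n}$, and
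it identifies $Y_j$ with a closed analytic subset of $\DD^{2n}$. So $Y_j$
is an affinoid domain in $V$. Any given point of $V$ lies in $Y_j$ for all
large $j$. In particular $Y_j$ is then non-empty and of pure dimension
$n$.

\begin{proposition}\label{P:Finite}
For all large $j$, the morphism $f:Y_j\to\DD^n$ is finite and surjective.
In particular, $V$ has an exponential point.
\end{proposition}

\begin{proof}
Put $x:=u/\xi_j$. The algebra $\cO(Y_j)$ is a quotient of the Tate algebra
in $x$ and $f$. By (A3), its reduction is finite over the subring
generated by the reductions of the $x_i$ and the $f_i$.
Proposition~\ref{P:Sphere} says that $|x|<1$ at every point of $Y_j$. By
(A1), each $x_i$ reduces to $0$. A second application of (A3) shows that
$f$ is finite. Its image is a Zariski closed subset of $\DD^n$ of
dimension $n$, and hence is all of $\DD^n$. The zeros of $f$ are
exponential points.
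\end{proof}

Finiteness yields the following Schwarz lemma. We write $(f)$ for the
ideal of $\cO(Y_j)$ generated by $f_1,\dots,f_n$.

\begin{lemma}\label{L:Schwarz}
Let $j$ be as in Proposition~\ref{P:Finite}, let $k\geq1$, and let
$h\in(f)^k$. Then for every $\mathbf{p}\in Y_j$,
\[
|h(\mathbf{p})|\leq|f(\mathbf{p})|^k\,\|h\|_{Y_j}.
\]
\end{lemma}

\begin{proof}
We may assume that $f(\mathbf{p})\neq0$. Choose $l$ with
$|f_l(\mathbf{p})|=|f(\mathbf{p})|$, and put
$a:=f(\mathbf{p})/f_l(\mathbf{p})$. The $n-1$ equations $f_i=a_if_l$, for
$i\neq l$, define a closed subset of $Y_j$. Let $C$ be an irreducible
component of it through $\mathbf{p}$. Then $\dim C\geq1$ by Krull's
theorem, and $f_l:C\to\DD^1$ is finite. So $C$ is a curve and $f_l$ is
surjective. On $C$ we have $h=f_l^kh_1$ with $h_1\in\cO(C)$. By (A2),
$\|h_1\|_C=\|h\|_C\leq\|h\|_{Y_j}$, and the lemma follows.
\end{proof}

\section{Zariski density of exponential points}\label{S:Dense}

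\subsection{A bound for multiplicities}
Let $\Gamma\subseteq\Aff^n\times\Aff^n$ be the graph of $e$.

\begin{lemma}\label{L:Mult}
There is an integer $\mu\geq1$ such that the local ring of the analytic
space $V\cap\Gamma$ at any isolated point has length less than $\mu$.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_l$ generate $I(V)$. For any $\mathbf{p}=(u,y)\in V$, put
\[
\cA_{\mathbf{p}}:=\Ci[[\varepsilon_1,\dots,\varepsilon_n]]\big/
\bigl(P_i(u+\varepsilon,y+e(\varepsilon)):1\leq i\leq l\bigr),
\]
and let $\fm$ be its maximal ideal. If $\mathbf{p}\in\Gamma$, then
$\cA_{\mathbf{p}}$ is the completed local ring of $V\cap\Gamma$ at
$\mathbf{p}$. Let $Z_k$ be the set of $\mathbf{p}\in V$ with
$\dim_{\Ci}\cA_{\mathbf{p}}\geq k$. By Nakayama's lemma this condition is
equivalent to $\dim_{\Ci}\cA_{\mathbf{p}}/\fm^k\geq k$. The latter bounds
the rank of a finite matrix whose entries are polynomials in
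$\mathbf{p}$. So the $Z_k$ form a decreasing chain of Zariski closed sets,
and the chain is constant from some index $\mu$ on. A point with
$\cA_{\mathbf{p}}$ of finite length lies outside some $Z_k$, and hence
outside $Z_\mu$.
\end{proof}

\subsection{An auxiliary polynomial}

\begin{lemma}\label{L:Aux}
Suppose that $d\geq1$, and let $Z\subsetneq V$ be Zariski closed. There is
a constant $C_Z$ with the following property. For every $m\geq1$ there is
a non-zero $P\in\cO(X)[y]$ with
\[
\deg_yP\leq C_Z\,m^{d/(d+1)}
\]
such that, whenever $(x,e(x))\in Z$, the function $P(u,e(u))$ lies in the
$m$-th power of the maximal ideal of the analytic local ring of $X$ at
$x$.
\end{lemma}

\begin{proof}
Let $U\subseteq X$ be a dense open subset as in \S\ref{S:Taylor}, with
function field $K$. Let $I(Z)\subseteq\cO(X)[y]$ be the ideal of $Z$, and
put $I:=I(Z)K[y]$. The generic fibre of $Z\to X$ is empty or has dimension
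at most $n-1-d$. So there is $C_1>0$ such that, for $N\geq1$, the
polynomials of degree at most $N$ span a subspace of $K[y]/I$ of dimension
at most $C_1N^{n-1-d}$.

On the polynomials $Q\in K[y]$ of degree at most $N$ we impose the
conditions
\[
\partial_\nu Q\in I\qquad(|\nu|<m)
\]
one after another, in order of increasing $|\nu|$. By the Leibniz rule,
the map $Q\mapsto\partial_\nu Q\bmod I$ is $K$-linear on the subspace
defined by the earlier conditions. Also $\deg_y\partial_\nu Q\leq N$.
There are at most $m^d$ indices $\nu$. So a non-zero solution exists as
soon as
\[
N^n/n!>C_1m^dN^{n-1-d},
\]
and this holds for some $N\leq C_Zm^{d/(d+1)}$, with $C_Z$ independent of
$m$.

The solutions form a $K$-vector space, so we may take $Q\in\cO(X)[y]$.
Choose a non-zero $h\in\cO(X)$ which vanishes outside $U$ and satisfies
$h\,\partial_\nu Q\in I(Z)$ for $|\nu|<m$. Put $P:=h^mQ$, and let
$(x,e(x))\in Z$. If $h(x)=0$, the factor $h^m$ gives the required
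vanishing. Otherwise $x\in U$, and each $\partial_\nu Q$ with $|\nu|<m$
vanishes at $(x,e(x))$. The assertion then follows from \eqref{E:Taylor}.
\end{proof}

\subsection{Counting and density}

\begin{theorem}\label{T:Main}
Let $V\subseteq\Aff^n\times\Aff^n$ be closed, irreducible of dimension
$n$, and transverse at infinity.
\begin{enumerate}
\item[(a)] There is $c>0$ such that, for all large $R$, the variety $V$
has at least $cR^{rd}$ exponential points with $|u|\leq R$.
\item[(b)] If $V$ is additively free, then its exponential points are
Zariski dense.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the notation of \S\ref{S:Finite}, with $j$ large. By
Proposition~\ref{P:Finite} the zeros of $f$ in $Y_j$ are isolated points
of $V\cap\Gamma$, so Lemma~\ref{L:Mult} applies to them.

We prove (b) first. Additive freeness implies that $d\geq1$. Suppose that
all exponential points lie in a closed set $Z\subsetneq V$. Fix an integer
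$k$ with
\[
k>C_Z(\mu k)^{d/(d+1)}.
\]
Let $P$ be given by Lemma~\ref{L:Aux} with $m=\mu k$, so that
$\deg_yP\leq k-1$. We regard $h:=P(u,e(u))$ as an analytic function on
$V$. It does not depend on $j$.

Let $\fm$ be the maximal ideal of the local ring of $Y_j$ at a zero of
$f$. In that ring $\fm^\mu\subseteq(f)$, and so
$h\in\fm^{\mu k}\subseteq(f)^k$. At all other points $(f)$ is the unit
ideal. Hence $h\in(f)^k$ in $\cO(Y_j)$. By Lemma~\ref{L:Frob} there is $C$,
independent of $j$, with $\|h\|_{Y_j}\leq R_j^CM_j^{k-1}$.

Now fix any $\mathbf{p}\in V$. For large $j$ it lies in $Y_j$, and
$|f(\mathbf{p})|=O(1/M_j)$. Lemma~\ref{L:Schwarz} gives
\[
|h(\mathbf{p})|=O\bigl(R_j^C/M_j\bigr),
\]
which tends to $0$ by \eqref{E:Growth}. Thus $P(u,e(u))$ vanishes on the
projection of $V$. This projection contains a dense open subset of $X$,
and we have contradicted Proposition~\ref{P:AL}.

We turn to (a). If $d=0$, it follows from Proposition~\ref{P:Finite}, so
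let $d\geq1$. By Noether normalization there are a linear map
$\pi:\Aff^n\to\Aff^d$, with entries of absolute value at most $1$, and a
constant $C_0\geq1$ in $q^{\QQ}$, such that $\pi(X)=\Aff^d$ and
\[
|u|\leq C_0\max(1,|\pi(u)|)\qquad(u\in X).
\]
Choose an irreducible $d$-dimensional subvariety $V'\subseteq V$ which
dominates $\Aff^d$ under $(u,y)\mapsto\pi(u)$. There is a non-zero
polynomial $h_0$ on $\Aff^d$ such that the image of $V'$ contains
$\{h_0\neq0\}$ and the functions $h_0(\pi(u))y_i$ on $V'$ are integral
over $\cO(\Aff^d)$.

Put $\ell:=\dim_{\Ci}\cO(Y_j)/(f)$ and
$m:=\lceil(d!\,\ell)^{1/d}\rceil$. Counting dimensions gives a non-zero
polynomial $H$ on $\Aff^d$, of degree at most $m$, with
$H(\pi(u))\in(f)$. Put $R':=R_j/(\gamma C_0)$. Since the residue field is
infinite, there is $\zeta\in\Ci^d$ with
\[
|\zeta|\leq R',\qquad|H(\zeta)|=\|H\|_{R'},\qquad
|h_0(\zeta)|=\|h_0\|_{R'}.
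\]
Let $\mathbf{p}=(u,y)\in V'$ lie over $\zeta$. Then $|u|\leq R_j/\gamma$,
and the equations of integral dependence bound $|y|$ by a fixed power of
$R_j$. By \eqref{E:Growth} and Lemma~\ref{L:Frob} we get
$|e(u)-y|\leq\gamma^{-D_j}M_j$ for large $j$. So $\mathbf{p}\in Y_j$, and
Lemma~\ref{L:Schwarz} gives
\[
\|H\|_{R'}\leq\kappa^{-1}\gamma^{-D_j}\|H\|_{R_j}
\leq\kappa^{-1}\gamma^{-D_j}(\gamma C_0)^m\|H\|_{R'}.
\]
Hence $m\gg D_j$ and $\ell\gg D_j^d\gg R_j^{rd}$, with constants
independent of $j$. By Lemma~\ref{L:Mult}, $f$ has at least $\ell/\mu$
distinct zeros in $Y_j$. Since $R_{j+1}=qR_j$, this proves (a).
\end{proof}

\subsection{Application to systems in general position}

\begin{theorem}\label{T:Systems}
Let $X\subseteq\Aff^n$ be closed and irreducible of dimension $d\geq1$,
and fix positive integers $m_1,\dots,m_d$. The tuples of forms
$G_1,\dots,G_d\in\Ci[y]$ of these degrees which have a common zero on
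$\Xi_X$ form a proper Zariski closed set defined over $\FF_q$. For any
other tuple, and any $H_i\in\Ci[u,y]$ with $\deg_yH_i<m_i$, the equations
\[
G_i(e(u))=H_i(u,e(u))\qquad(i=1,\dots,d)
\]
have infinitely many solutions $u\in X$. These are Zariski dense in $X$ if
$X$ is additively free.
\end{theorem}

\begin{proof}
The first assertion holds because $\Xi_X$ is projective, defined over
$\FF_q$, and of dimension $d-1$. Suppose that the $G_i$ have no common
zero on $\Xi_X$. Their zero set in $\PP^{n-1}$ misses a variety of
dimension $d-1$, so it has dimension at most $n-d-1$.

Fix $u\in X$. After homogenization in $y$, the equations $G_i(y)=H_i(u,y)$
define a non-empty closed subset of $\PP^n$. Its components have dimension
at least $n-d$, and its part at infinity is the zero set just considered.
Its affine part is therefore non-empty of dimension $n-d$.

It follows that the closed subset of $X\times\Aff^n$ defined by these
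equations has a component $V$ of dimension $n$ which dominates $X$. The
forms $G_i=(G_i-H_i)^\infty$ vanish on $V_\infty$. So $V_\infty$ does not
meet $\PP^{n-1}\times\Xi_X$, and $V$ is transverse at infinity. Now apply
Theorem~\ref{T:Main}.
\end{proof}

For the last theorem we use the dimension part of Kleiman's theorem
\cite[Thm.~2(i)]{Kleiman}, which holds in every characteristic. Let
$\varphi:Y\to\PP^{n-1}$ be a morphism from an irreducible variety, and let
$S\subseteq\PP^{n-1}$ be closed and irreducible. Then for all $g$ in a
dense open subset of $\GL_n$, the set $\varphi^{-1}(g^{-1}S)$ is empty or
has dimension $\dim Y+\dim S-(n-1)$.

\begin{theorem}\label{T:General}
In each of the following cases the variety in question is transverse at
infinity, and so satisfies the conclusions of Theorem~\ref{T:Main}.
\begin{enumerate}
\item[(a)] The variety $gV$, where $V\subseteq\Aff^n\times\Aff^n$ is
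closed and irreducible of dimension $n$, and $g\in\GL_n(\Ci)$ is very
general.
\item[(b)] The variety $X\times gW$, where $X,W\subseteq\Aff^n$ are closed
and irreducible with $\dim X+\dim W=n$, and $g$ lies in a suitable dense
Zariski open subset of $\GL_n$.
\item[(c)] The very general fibre $V_b$ of a closed subvariety of
$B\times\Aff^n\times\Aff^n$ over an irreducible variety $B$, where the
fibres are irreducible of dimension $n$, and $\GL_n$ acts algebraically on
$B$ with $V_{gb}=gV_b$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A linear change of $y$ commutes with $P\mapsto P^\infty$. So
$(gV)_\infty$ is the image of $V_\infty$ under $(x,z)\mapsto(x,gz)$. Let
$S\subseteq\PP^{n-1}$ be any constant subvariety, and apply Kleiman's
theorem to the second projection of each component of $V_\infty$. By
Lemma~\ref{L:Dim}, for $g$ in a dense open set,
\[
\dim\bigl((gV)_\infty\cap(\PP^{n-1}\times S)\bigr)
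\leq(n-2)+\dim S-(n-1)<\dim S.
\]
There are only countably many constant subvarieties. So for very general
$g$, the variety $gV$ satisfies \eqref{E:Trans} for all of them, whether
or not they lie in $\Xi_X$.

(b) Let $W_\infty\subseteq\PP^{n-1}$ be the part at infinity of $W$. The
boundary of $X\times gW$ lies in $\PP^{n-1}\times gW_\infty$. Since
$\dim W_\infty+\dim\Xi_X=n-2$, Kleiman's theorem gives
$gW_\infty\cap\Xi_X=\emptyset$ for $g$ in a dense open set.

(c) Let $F\subseteq\Ci$ be a countable algebraically closed field over
which the family and the action are defined. A very general $b\in B$ is
generic over $F$. For such a $b$, the proof of (a) provides
$g\in\GL_n(\Ci)$, generic over the algebraic closure of $F(b)$, such that
$V_{gb}=gV_b$ satisfies \eqref{E:Trans} for every constant subvariety of
$\PP^{n-1}$. The point $gb$ is again generic over $F$. So some
automorphism of the abstract field $\Ci$ fixes $F$ and sends $gb$ to $b$.
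It carries $V_{gb}$ to $V_b$, commutes with the formation of the boundary,
and fixes every constant subvariety. Hence $V_b$ also satisfies
\eqref{E:Trans} for every constant subvariety.
\end{proof}

\end{document}
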